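\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The $4$-secant variety of $v_3(\PP^3)$ and a cyclic polytope]{On the prime ideal of the $4$-secant variety of $v_3(\PP^3)$ \\ and a cyclic polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Furukawa and Han proved that the prime ideal of $\sigma_4(v_3(\PP^3))\subset\PP^{19}$ is a Gorenstein ideal of codimension $4$ generated by $36$ quintics, and that this variety has degree $105$ and sectional genus $316$. We give a short proof of their theorem, including the minimal free resolution. It needs neither the computation of a prolongation nor the Choe--Kwak characterization of del Pezzo secant varieties. We show instead that the ideal has a squarefree initial ideal, which is the Stanley--Reisner ideal of the cyclic $8$-polytope with $12$ vertices.
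\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\CC$. The \emph{$k$-secant variety} $\sigma_k(X)$ of a projective variety $X$ is the smallest closed set containing the linear span of any $k$ points of $X$. We are concerned with $k=4$ and the cubic Veronese threefold $X=v_3(\PP^3)\subset\PP^{19}$. We write $S$ for the homogeneous coordinate ring of $\PP^{19}$ and $I\subset S$ for the prime ideal of $\sigma_4(v_3(\PP^3))$.

Landsberg and Ottaviani \cite{LO} described this secant variety as a component of a locus defined by minors of a Young flattening. Its ideal was determined by Furukawa and Han, whose main result is the following.

\begin{theorem}[{\cite[Theorem~1]{FH}}]\label{thm:main}
The variety $\sigma_4(v_3(\PP^3))\subset\PP^{19}$ has degree $105$ and sectional genus $316$; in other words, it is a del Pezzo $4$-secant variety. Its prime ideal $I$ is Gorenstein of codimension $4$, has $36$ quintics as minimal generators, and has the minimal free resolution
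\begin{equation}\label{eq:res}
0\to S(-12)\to S(-7)^{36}\to S(-6)^{70}\to S(-5)^{36}\to I\to 0 .
\end{equation}
\end{theorem}

The proof in \cite{FH}, the only one known to us, has two parts. First, the equality $\dim I_5=36$ is obtained by solving the linear equations of a prolongation in each weight space of $S_5$. Second, this number is fed into a theorem of Choe and Kwak \cite[Theorem~1.2]{CK}, which supplies the degree, the genus and the resolution. That theorem rests on their theory of inner and tangential projections of secant varieties.

We use neither part. We deduce Theorem~\ref{thm:main} from the next statement, which appears to be new.

\begin{theorem}\label{thm:initial}
For the monomial order of Definition~\ref{def:order}, the initial ideal of $I$ is the ideal $J\subset S$ generated by the Stanley--Reisner ideal of the boundary of the cyclic $8$-polytope with $12$ vertices.
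\end{theorem}

The ideal $J$ is generated by $36$ quintics and has a resolution of the shape \eqref{eq:res}, by textbook facts on polytopes. Two explicit limits give $\ini(I)\subset J$. A single determinantal quintic and its $\GL_4$-translates give $\dim I_5\ge 36$. Hence the inclusion is an equality. No computer is involved, and no result on secant varieties is quoted in the proof.

Several ingredients have earlier sources. The quintic is one of Strassen's commutation equations \cite{St}, whose module structure was studied in \cite{LM}. The Schur module $S_{5,4,4,2}$ that it generates is identified in \cite{FH}, where the equivariant form of the resolution is credited to X.~Ni. Bounding the initial ideal of a secant ideal by a degeneration is due to Simis and Ulrich \cite{SU}. Sturmfels and Sullivant \cite{SS} developed this into the method of matching the bound with known equations, and treated the hypersurface $\sigma_3(v_3(\PP^2))$ in this way. Cyclic polytopes arise from secant varieties of polygons in \cite[\S4]{GP} and \cite[\S3]{SS}. Correspondingly, the $4$-secant variety of an elliptic normal curve of degree $12$ has the Betti numbers \eqref{eq:res}, by \cite{vBH,Fi}.

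Our contribution is the degeneration in Proposition~\ref{prop:degen}. The image under $v_3$ of an elliptic quartic in $\PP^3$ is an elliptic normal curve of degree $12$. We replace the quartic by a quadrilateral of coordinate lines, so that its image is a cycle of four twisted cubics. We then let the four points of a secant $3$-plane approach the quadrilateral, and afterwards break each twisted cubic into three lines.

In \S\ref{sec:polytope} we fix the monomial order and compute the resolution of $J$. In \S\ref{sec:quintics} and \S\ref{sec:degen} we prove the two bounds on $I$, and in \S\ref{sec:proof} we combine them.

\section{Initial ideals and the cyclic polytope}\label{sec:polytope}

Let $t_i$ $(i\in\ZZ/4)$ be the coordinates on $\CC^4$, with standard basis $e_i$. We write $S=\CC[s_{ijk}]$, where $s_{ijk}$ is symmetric in $i,j,k$, and define $\nu:\CC^4\to\CC^{20}$ by $s_{ijk}=t_it_jt_k$. Since scalars have cube roots, $I$ consists of the polynomials vanishing at all points $\nu(p_1)+\dots+\nu(p_4)$ with $p_r\in\CC^4$.

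A cubic monomial in the $t_i$ either involves only two consecutive variables $t_i,t_{i+1}$, or is divisible by exactly one of $t_0t_2$ and $t_1t_3$. Accordingly, we rename the $20$ variables of $S$ as
\begin{gather*}
y_{3i}=s_{i,i,i},\qquad y_{3i+1}=s_{i,i,i+1},\qquad y_{3i+2}=s_{i,i+1,i+1},\qquad
z_k=s_{02k},\qquad z'_k=s_{13k}
\end{gather*}
for $i,k\in\ZZ/4$. The indices of the $y_j$ lie in $\ZZ/12$, which we view as a cycle with \emph{edges} $\{j,j+1\}$. Its $i$-th \emph{side} is the path $\{3i,3i+1,3i+2,3i+3\}$. Each edge lies in exactly one side. At the point $\nu(ue_i+ve_{i+1})$ we have
\begin{equation}\label{eq:side}
(y_{3i},y_{3i+1},y_{3i+2},y_{3i+3})=(u^3,u^2v,uv^2,v^3),
\end{equation}
and all other coordinates are zero.

\begin{definition}\label{def:order}
We call $y_0,y_3,y_6,y_9$ the \emph{corner} variables, the other eight $y_j$ the \emph{middle} variables, and the $z_k,z'_k$ the \emph{inner} variables. We order monomials first by total degree. Among monomials of the same degree, the larger is the one of smaller degree in the inner variables. If there is a tie, it is the one of smaller degree in the middle variables. Remaining ties are broken lexicographically.
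\end{definition}

As for every monomial order, $S/I$ and $S/\ini(I)$ have the same Hilbert series, and their graded Betti numbers satisfy
\begin{equation}\label{eq:semicont}
\beta_{i,j}(S/I)\le\beta_{i,j}(S/\ini(I))
\end{equation}
(see \cite[\S3.3]{HH}).

The \emph{lowest form} of a nonzero polynomial $F(x,x')$ with respect to a group of variables $x'$ is the sum of its terms of least degree in $x'$. Below, $O(\eps^n)$ stands for a polynomial in $\eps$ divisible by $\eps^n$, or a vector of such polynomials.

\begin{lemma}\label{lem:limit}
Let $F_0$ be the lowest form of $F(x,x')$ with respect to $x'$. If $F$ vanishes along a curve $(x,x')=(c+O(\eps),\ \eps c'+O(\eps^2))$ for all $\eps\neq0$, then $F_0(c,c')=0$.
\end{lemma}

\begin{proof}
Along the curve, $F=\eps^dF_0(c,c')+O(\eps^{d+1})$, where $d$ is the degree of $F_0$ in $x'$.
\end{proof}

\begin{definition}
Let $\Delta$ be the simplicial complex on $\ZZ/12$ whose facets are the unions of four pairwise disjoint edges. Let $J\subset S$ be generated by the monomials in the $y_j$ whose support is not contained in any facet of $\Delta$.
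\end{definition}

We use two standard facts.
\begin{itemize}
\item[(a)] The complex $\Delta$ is the boundary complex of the cyclic $8$-polytope with $12$ vertices (Gale's evenness condition), and every set of at most four vertices is a face \cite[Theorem~0.7 and Corollary~0.8]{Z}.
\item[(b)] The Stanley--Reisner ring of the boundary of a simplicial $d$-polytope is Gorenstein of dimension $d$. Its Hilbert series is $(h_0+\dots+h_dx^d)/(1-x)^d$, where $h_i=h_{d-i}$ \cite[Chapter~5]{BH}.
\end{itemize}

\begin{proposition}\label{prop:J}
The ring $S/J$ has Hilbert series $h(x)/(1-x)^{16}$, where
\[
h(x)=1+4x+10x^2+20x^3+35x^4+20x^5+10x^6+4x^7+x^8 .
\]
The minimal free resolution of $J$ has the same terms as \eqref{eq:res}. In particular, $J$ is generated by $J_5$, and $\dim J_5=36$.
\end{proposition}

\begin{proof}
The ring $S/J$ is a polynomial ring in the eight inner variables over the Stanley--Reisner ring of $\Delta$. By (a) and (b), it is Gorenstein of dimension $16$ with Hilbert series $h(x)/(1-x)^{16}$, for a palindromic polynomial $h$ of degree $8$. By (a), $J$ is zero in degrees $\le4$, so $h(x)\equiv(1-x)^{-4}\pmod{x^5}$. This determines $h$, and gives
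\begin{equation}\label{eq:K}
(1-x)^4h(x)=1-36x^5+70x^6-36x^7+x^{12}.
\end{equation}
The minimal free resolution $0\to N_4\to\dots\to N_1\to S$ of $S/J$ is self-dual. Since \eqref{eq:K} has degree $12$, we have $N_4=S(-12)$ and $N_i\cong N_{4-i}^*(-12)$. For $i=1,2,3$, the generators of $N_i$ have degree at least $4+i$ by minimality. By duality, they also have degree at most $12-(8-i)=4+i$. So $N_i$ is generated in degree $4+i$, and its rank can be read off from \eqref{eq:K}.
\end{proof}

\section{Equations and degeneration of $\sigma_4(v_3(\PP^3))\subset\PP^{19}$}

\subsection{Strassen's quintics}\label{sec:quintics}

Let $M_i=(s_{ijk})_{0\le j,k\le3}$, a symmetric matrix, and let $\adj$ denote the adjugate. We set
\[
C=M_1\adj(M_0)M_2-M_2\adj(M_0)M_1 .
\]
This is a skew-symmetric matrix of quintics, with rows and columns numbered $0,\dots,3$. Let $\Theta$ be its entry $C_{12}$. A matrix $g\in\GL_4$ acts on $S$ by $s_{ijk}\mapsto\sum_{a,b,c} g_{ai}g_{bj}g_{ck}s_{abc}$, and this action preserves $I$.

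\begin{proposition}\label{prop:quintics}
The quintic $\Theta$ is a nonzero element of $I$ and a highest weight vector of weight $(5,4,4,2)$. Consequently $\dim I_5\ge36$.
\end{proposition}

\begin{proof}
We use the identity $P\adj(P^TAP)P^T=\det(P)^2\adj(A)$ for square matrices $A,P$.

At the point $\nu(p_1)+\dots+\nu(p_4)$ we have $M_i=P^TD_iP$, where $P$ has rows $p_1,\dots,p_4$ and $D_i$ is diagonal with entries $t_i(p_1),\dots,t_i(p_4)$. Diagonal matrices commute, so
\[
C=\det(P)^2\,P^T\bigl(D_1\adj(D_0)D_2-D_2\adj(D_0)D_1\bigr)P=0 .
\]
Thus $\Theta\in I$. At the point where $s_{000}=s_{011}=s_{022}=s_{033}=1$ and all other coordinates vanish, $M_0$ is the identity matrix and $\Theta=s_{011}s_{022}=1$. Thus $\Theta\ne0$.

Next, row $0$ of $C$ is zero. Indeed, row $0$ of $M_1$ equals row $1$ of $M_0$, so row $0$ of $M_1\adj(M_0)M_2$ is $\det(M_0)\cdot(s_{12k})_k$. The same holds with $1$ and $2$ interchanged.

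Now let $g$ be upper triangular. It sends $M_i$ to $g^T\bigl(\sum_{a\le i}g_{ai}M_a\bigr)g$. The expression $A\adj(M_0)B-B\adj(M_0)A$ is bilinear and alternating in $A,B$, and it vanishes for $A=M_0$. Hence $g$ sends $C$ to $\det(g)^2g_{00}^3g_{11}g_{22}\cdot g^TCg$. As $C$ is skew-symmetric with zero row $0$, we have $(g^TCg)_{12}=g_{11}g_{22}C_{12}$. Therefore
\[
g\cdot\Theta=g_{00}^5\,g_{11}^4\,g_{22}^4\,g_{33}^2\;\Theta .
\]
So $\Theta$ generates inside $I_5$ the irreducible $\GL_4$-module of highest weight $\lambda=(5,4,4,2)$. By Weyl's formula \cite[Theorem~6.3]{FuH}, its dimension is
\[
\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{j-i}=\frac{2\cdot3\cdot6\cdot1\cdot4\cdot3}{12}=36 .\qedhere
\]
\end{proof}

\subsection{Degeneration along a quadrilateral}\label{sec:degen}

Let $\tau=E_1\cup\dots\cup E_4$ be a facet of $\Delta$, where the $E_r$ are pairwise disjoint edges. If $E_r$ lies in the $i$-th side, we set $L_r=\langle e_i,e_{i+1}\rangle\subset\CC^4$.

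\begin{lemma}\label{lem:basis}
A general element $(p_1,\dots,p_4)$ of $L_1\times\dots\times L_4$ is a basis of $\CC^4$.
\end{lemma}

\begin{proof}
It is enough to choose distinct standard basis vectors, one in each $L_r$. By Hall's marriage theorem, this is possible if any $m$ of the $L_r$ together contain at least $m$ of the $e_i$. This is clear for $m\le2$. If it failed for $m=3$, three disjoint edges would lie in one side, which has only $4$ vertices. If it failed for $m=4$, four disjoint edges would lie in two adjacent sides, which have only $7$ vertices.
\end{proof}

\begin{proposition}\label{prop:degen}
We have $\ini(I)\subset J$.
\end{proposition}

\begin{proof}
Let $F\in I$ be nonzero and homogeneous. Write $\ini(F)=m\,m'$, where $m$ is a monomial in the $y_j$ and $m'$ is a monomial in the inner variables. Let $F_0$ be the lowest form of $F$ with respect to the inner variables, and let $G\in\CC[y]$ be the coefficient of $m'$ in $F_0$. Let $G_0$ be the lowest form of $G$ with respect to the middle variables. By Definition~\ref{def:order}, the monomial $m$ occurs in $G_0$.

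Fix a facet $\tau$ as above. We show that $G_0$ vanishes on the coordinate subspace $\CC^\tau\subset\CC^{12}$. This means that no monomial of $G_0$ has support in $\tau$. Since $\tau$ is arbitrary, it follows that $m\in J$, as required.

\medskip
\noindent\emph{Step 1: $G$ vanishes at the $y$-coordinates of $\nu(p_1)+\dots+\nu(p_4)$, for all $p_r\in L_r$.}

Denote these coordinates by $\bar y\in\CC^{12}$. By Lemma~\ref{lem:basis} and continuity, we may assume that the $p_r$ form a basis and that each has two nonzero coordinates. Take arbitrary vectors $\bar z,\bar z'\in\CC^4$, and write
\[
\bar z=\sum_r a_rp_r,\qquad \bar z'=\sum_r b_rp_r .
\]
If $p_r=ue_i+ve_{i+1}$ and $q_r=u'e_{i+2}+v'e_{i+3}$, then the quadrics $t_it_{i+2}$ and $t_{i+1}t_{i+3}$ take the values $\eps uu'$ and $\eps vv'$ at $p_r+\eps q_r$. Since $uv\ne0$, we can choose $q_r$ so that
\[
t_0t_2=\eps a_r,\qquad t_1t_3=\eps b_r\qquad\text{at } p_r+\eps q_r .
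\]
Recall that $z_k=t_0t_2t_k$ and $z'_k=t_1t_3t_k$ under $\nu$. Hence the point $\sum_r\nu(p_r+\eps q_r)$ has coordinates
\[
y=\bar y+O(\eps),\qquad z=\eps\bar z+O(\eps^2),\qquad z'=\eps\bar z'+O(\eps^2).
\]
The polynomial $F$ vanishes there, so $F_0(\bar y,\bar z,\bar z')=0$ by Lemma~\ref{lem:limit}. As $\bar z,\bar z'$ are arbitrary, every coefficient of $F_0(\bar y,z,z')\in\CC[z,z']$ is zero. In particular, $G(\bar y)=0$.

\medskip
\noindent\emph{Step 2: $G_0$ vanishes on $\CC^\tau$.}

It suffices to treat a vector $c\in\CC^\tau$ whose eight coordinates are nonzero. For $E_r=\{j,j+1\}$, put $a=c_j$ and $b=c_{j+1}$. According as $E_r$ is the first, second or third edge of its side, consider
\[
\Bigl(a,\ \eps b,\ \frac{\eps^2b^2}{a},\ \frac{\eps^3b^3}{a^2}\Bigr),\qquad
\Bigl(\frac{\eps a^2}{b},\ \eps a,\ \eps b,\ \frac{\eps b^2}{a}\Bigr),\qquad
\Bigl(\frac{\eps^3a^3}{b^2},\ \frac{\eps^2a^2}{b},\ \eps a,\ b\Bigr).
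\]
For $\eps\ne0$ each of these is a geometric progression, and so has the form \eqref{eq:side} for some point $p_r=ue_i+ve_{i+1}\in L_r$. Dividing the two middle entries by $\eps$ and then setting $\eps=0$ gives $(a,b,0,0)$, $(0,a,b,0)$ and $(0,0,a,b)$, respectively. Since the $E_r$ are disjoint, the point $\nu(p_1)+\dots+\nu(p_4)$ therefore satisfies
\[
y_j=c_j+O(\eps)\ \text{ for the corner variables},\qquad
y_j=\eps c_j+O(\eps^2)\ \text{ for the middle variables}.
\]
By Step~1, $G$ vanishes there. Lemma~\ref{lem:limit} gives $G_0(c)=0$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:initial}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:initial}]
We have $\ini(I)\subset J$ by Proposition~\ref{prop:degen}, and
\[
\dim\ini(I)_5=\dim I_5\ge36=\dim J_5
\]
by Propositions~\ref{prop:quintics} and~\ref{prop:J}. Thus $\ini(I)$ contains $J_5$, which generates $J$.
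\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:initial}, the ring $S/I$ has the Hilbert series $h(x)/(1-x)^{16}$ of Proposition~\ref{prop:J}. So $I$ has codimension $4$, and the degree of the variety is $h(1)=105$.

By \eqref{eq:semicont} and Proposition~\ref{prop:J}, the minimal free resolution of $I$ has the form
\[
0\to S(-12)^{b_4}\to S(-7)^{b_3}\to S(-6)^{b_2}\to S(-5)^{b_1}\to I\to0 .
\]
Comparison with \eqref{eq:K} gives $(b_1,b_2,b_3,b_4)=(36,70,36,1)$, which is \eqref{eq:res}. In particular, $I$ is minimally generated by $36$ quintics, and these span the $\GL_4$-module generated by $\Theta$. The projective dimension of $S/I$ equals its codimension and $b_4=1$, so $S/I$ is Gorenstein.

Finally, $S/I$ is Cohen--Macaulay, so $14$ general linear forms are a regular sequence on it. They cut out a curve with Hilbert series $h(x)/(1-x)^2$. Writing $h(x)=\sum h_ix^i$, we have $\sum ih_i=4\cdot105$ by symmetry, so the Hilbert polynomial of this curve is
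\[
\sum_ih_i\,(n-i+1)=105\,n-315 .
\]
The sectional genus is therefore $316$. The values $105=\binom84+\binom73$ and $316=3\cdot105+1$ are those that define a del Pezzo $4$-secant variety of codimension $4$.
\end{proof}

\end{document}
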